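\documentclass[prd,twocolumn,amsfonts,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqs}{\begin{eqnarray}}
\newcommand{\eeqs}{\end{eqnarray}}

\begin{document}

\title{Constraints on a GeV-Scale Sterile Neutrino from the Electron Channel of $D_s^+ \to \tau^+\nu_\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The decay $D_s^+ \to e^+\nu_4$ to an undetected sterile neutrino would be counted as signal in the measurement of $D_s^+ \to \tau^+\nu_\tau$ with $\tau^+ \to e^+\nu_e\bar\nu_\tau$. For dominant electron mixing, a comparison with other channels gives 90\% C.L. limits on $|U_{e4}|^2$ of $(2.0-2.7)\times 10^{-3}$ for masses from 0.85 to 1.3 GeV, which is 18 to 45 times below the previous direct limits. In combination with lepton-universality and electroweak data, the limit is $1.4\times 10^{-3}$ from 0.7 to 1.3 GeV. No visible decay of $\nu_4$ is required.

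\end{abstract}

\maketitle

The observed neutrino masses call for an extension of the Standard Model (SM), and many extensions contain electroweak-singlet (sterile) neutrinos. Their masses are not predicted, so their mixing with the known neutrinos has to be tested at every accessible scale. With one heavy state $\nu_4$, the weak eigenstates are
\beq
\nu_\ell = \sum_{i=1}^{4} U_{\ell i}\,\nu_i \ , \quad \ell = e,\ \mu,\ \tau \ .
\eeq
We write $x=|U_{e4}|^2$ and $y=|U_{\mu 4}|^2$, and take $\nu_4$ to be a Dirac particle, so that neutrinoless double beta decay gives no constraint.

Beam-dump experiments reach $x \sim 10^{-7}$ near 1 GeV \cite{dump}, but their limits are lost if $\nu_4$ decays quickly to invisible particles. Kinematic tests \cite{shrock} remain valid in that case, and Bryman and Shrock used them to bound $x$ from the MeV to the GeV scale \cite{bs,bs2} (see also \cite{dgk}). Peak searches in $\pi^+$ and $K^+$ decay now reach $x \sim 10^{-8}$ and $10^{-9}$, respectively, but end at $m_{\nu_4}=462$ MeV \cite{pienu,na62}.

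Much less is known above the kaon mass. Ref. \cite{bs} gave three bounds there. One, from the limit on $D_s^+\to e^+\nu_e$, ends at 0.85 GeV. A second, from a Belle search for $B^+\to e^+\nu_4$ \cite{park}, is $x<0.08$ at 1 GeV. The third is indirect and comes from $e$-$\mu$ universality; the $K^+_{\ell 2}$ ratio used in \cite{bs} corresponds to $x<2.6\times 10^{-3}$. Global fits give indirect limits of similar size \cite{deblas,af,blennow}; see \cite{eic} for a recent fit to low-energy data.

In this paper we derive a new direct bound for $0.5 \le m_{\nu_4} \le 1.5$ GeV and then combine it with the indirect information. The possibility that a heavy neutrino hides in a rate for a lepton plus missing energy has been discussed before \cite{shrock,abada,cvetic,panda}. The step taken here, which we have not found in the literature, is to look for $e^+\nu_4$ in a sample attributed to $\tau^+\nu_\tau$.

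Errors are treated as Gaussian. For an estimate $\hat a \pm\sigma$ of a nonnegative quantity we quote the upper limit
\beq
a < \max(\hat a,0)+1.645\,\sigma \ .
\label{fc}
\eeq
This is the 90\% C.L. limit of Ref. \cite{fc} if $\hat a\ge 0$, and is weaker than that limit otherwise. For 95\% C.L., 1.645 is replaced by 1.96.

We begin by explaining why the existing $D_s$ bound leaves this range open. Ref. \cite{bs} applied $BR(D_s^+\to e^+\nu_e)<0.83\times 10^{-4}$ up to $m_{\nu_4}=0.85$ GeV, on the basis of a BESIII momentum threshold. This would give limits on $x$ of $(4-8)\times 10^{-4}$ between 0.5 and 0.85 GeV. However, that branching-ratio limit is from Belle \cite{zupanc}, whose signal window lies within $-0.10<M^2_{miss}<0.15$ GeV$^2$. The interval $0.15<M^2_{miss}<0.60$ GeV$^2$ served as a background sideband. A $\nu_4$ heavier than 0.39 GeV peaks outside the window, so the limit cannot be carried over to the masses considered here. Our comparisons above 0.85 GeV do not depend on this remark.

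The events would instead be accepted by the BESIII measurement of $D_s^+\to\tau^+\nu_\tau$ with $\tau^+\to e^+\nu_e\bar\nu_\tau$ \cite{bes_e}. That analysis requires a reconstructed $D_s^-$, exactly one further track, identified as a positron with momentum above 0.2 GeV, and less than 0.4 GeV of extra calorimeter energy. It makes no cut on the missing mass of the signal decay and no fit to the positron spectrum. The backgrounds are fixed by the $D_s^-$ mass sidebands, by the measured $BR(D_s^+\to K^0e^+\nu_e)$, and by events with more than 0.6 GeV of extra energy. An $e^+\nu_4$ event is therefore counted in the same way as a $\tau$ event, provided that the $\nu_4$ escapes or decays invisibly. We assume this, as does any missing-mass search that vetoes extra activity. If it happens only with probability $P$, the direct bound below applies to $Px$.

The rate for a two-body leptonic decay of a pseudoscalar meson of mass $M$ is \cite{shrock}
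\beq
\Gamma(\ell^+\nu_i)=\Gamma_0\,|U_{\ell i}|^2\rho(\delta_\ell,\delta_i) \ ,
\label{rate}
\eeq
where $\Gamma_0$ does not depend on the leptons, $\delta_\ell=m_\ell^2/M^2$, $\delta_i=m_{\nu_i}^2/M^2$, and
\beq
\rho(a,b)=[a+b-(a-b)^2]\,[(1-a-b)^2-4ab]^{1/2} \ .
\eeq
In particular, $\rho(a,0)=\rho(0,a)=a(1-a)^2$. Neglecting $m_e$, we have
\beq
\frac{BR(D_s^+\to e^+\nu_4)}{BR(D_s^+\to\tau^+\nu_\tau)\,B_{\tau e}}=\kappa\,x \ ,
\eeq
with $B_{\tau e}=BR(\tau^+\to e^+\nu_e\bar\nu_\tau)$ and
\beq
\kappa=\frac{\delta_4(1-\delta_4)^2}{B_{\tau e}\,\delta_\tau(1-\delta_\tau)^2}
=51.9\,\frac{m_{\nu_4}^2}{{\rm GeV}^2}\,(1-\delta_4)^2 \ .
\label{kappa}
\eeq
Here we used $M=1.96835$ GeV, $m_\tau=1.77693$ GeV, and $B_{\tau e}=0.1782$ \cite{pdg}. The maximum is $\kappa=29.8$, at $m_{\nu_4}=M/\sqrt{3}=1.14$ GeV. It is large because the $\tau$ chain is suppressed by both phase space and $B_{\tau e}$.

Let $B$ be the true $BR(D_s^+\to\tau^+\nu_\tau)$ and $B^{(e)}$ the value inferred from the electron channel assuming the SM. Then
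\beq
B^{(e)}=B\,(1+r\kappa x) \ ,
\label{master}
\eeq
where $r$ is the selection efficiency for $e^+\nu_4$ divided by that for the $\tau$ chain. The decay constant, the quark mixing element, and the total $D_s$ width cancel in $B^{(e)}/B$.

In the $D_s$ analysis we drop mixing corrections that are not enhanced by $\kappa$. We take $|U_{\tau 4}|^2$ to be at most a few times $10^{-3}$, as indicated by universality tests in $\tau$ decay \cite{pdg,blennow}, so these corrections are about a tenth of the experimental error or less. We also neglect radiative effects on $r\kappa$, which should rescale the limit by no more than a few percent.

We next bound $r$ from below. Since the $D_s$ has spin zero, the positron is isotropic in the $D_s$ rest frame in both processes, and the rest of the visible event is the same. Both efficiencies are thus determined by one function $\eta(p)$, the probability of accepting an event whose positron has momentum $p$ in that frame:
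\beq
r=\frac{\eta(p_4)}{\langle\eta(p)\rangle} \ , \quad p_4=\frac{M}{2}(1-\delta_4) \ .
\eeq
The brackets denote an average over the $\tau$ chain. For $D_sD_s^*$ production at the energies of \cite{bes_e}, the $D_s$ momentum is below 0.66 GeV, so the laboratory momentum of the positron is at least $0.72p$. The 0.2 GeV cut is therefore inactive for $p\ge p_1\equiv 0.3$ GeV.

We make one assumption about the detector: {\it $\eta(p)$ is nondecreasing, and is concave for $p\ge p_1$}. This is the usual shape of a tracking and identification efficiency, which rises and then saturates. We have not checked it with a simulation, but we use no numerical value of $\eta$.

In the $\tau^+$ rest frame, let $\xi=2E_e/m_\tau$, and let $\theta$ be the angle between the positron and the $\tau^+$ direction of flight. The $\tau^+$ is produced with negative helicity, so the normalized distribution is
\beq
\frac{d^2N}{d\xi\,d\cos\theta}=\xi^2\,[\,3-2\xi-(2\xi-1)\cos\theta\,] \ .
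\label{michel}
\eeq
It gives $\langle\xi\rangle=7/10$ and $\langle\xi\cos\theta\rangle=-1/10$. In the $D_s$ frame, $p=\frac{1}{2}m_\tau\gamma\xi(1+\beta\cos\theta)$, with $\beta=(1-\delta_\tau)/(1+\delta_\tau)=0.102$ and $\gamma=1.0052$. Hence
\beq
\langle p\rangle=\frac{m_\tau\gamma}{20}\,(7-\beta)=0.616\ {\rm GeV} \ .
\eeq
Moreover, $p\ge\xi p_0$ with $p_0=m_\tau^2/(2M)=0.802$ GeV, and the cumulative distribution of $\xi$ is $2\xi^3-\xi^4$. With $\xi_1=p_1/p_0$, it follows that
\beqs
\langle\max(p,p_1)\rangle &\le& \langle p\rangle+p_0\Big(\frac{\xi_1^4}{2}-\frac{\xi_1^5}{5}\Big) \cr\cr
&<& p_2\equiv 0.623\ {\rm GeV} \ .
\eeqs
Monotonicity and Jensen's inequality now give
\beq
\langle\eta(p)\rangle\le\langle\eta(\max(p,p_1))\rangle\le\eta(p_2) \ .
\eeq
If $p_4\ge p_2$, then $\eta(p_4)\ge\eta(p_2)$. If $p_1<p_4<p_2$, concavity and $\eta(p_1)\ge 0$ imply $\eta(p_4)\ge\eta(p_2)(p_4-p_1)/(p_2-p_1)$. Therefore
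\beq
r\ge r_0\equiv\min\Big\{1,\ \frac{p_4-p_1}{p_2-p_1}\Big\} \ .
\label{r0}
\eeq
In particular, $r\ge 1$ for $m_{\nu_4}\le 1.19$ GeV. At higher masses $r_0$ is pessimistic, since it allows the efficiency to vanish at 0.3 GeV.

We now turn to the data. The electron channel gives \cite{bes_e}
\beq
B^{(e)}=(5.27\pm 0.10_{stat}\pm 0.12_{syst})\% \ .
\label{be}
\eeq
For $B$ we use three determinations that involve no positron:
\beqs
B^{(\pi)} &=& (5.44\pm 0.17_{stat}\pm 0.13_{syst})\% \ , \cr
B^{(\rho)} &=& (5.29\pm 0.25_{stat}\pm 0.20_{syst})\% \ , \cr
B^{(\mu 2)} &=& (5.211\pm 0.128)\% \ .
\label{refs}
\eeqs
The first two are the BESIII results with $\tau^+\to\pi^+\bar\nu_\tau$ \cite{bes_pi} and $\tau^+\to\pi^+\pi^0\bar\nu_\tau$ \cite{bes_rho}. The third is the world average $BR(D_s^+\to\mu^+\nu_\mu)=(0.535\pm 0.012)\%$ \cite{pdg} multiplied by $\rho(\delta_\tau,0)/\rho(\delta_\mu,0)=9.74$, with a 1\% error added for radiative corrections. We omit $\tau^+\to\mu^+\nu_\mu\bar\nu_\tau$, which $D_s^+\to\mu^+\nu_4$ would imitate. The errors are treated as independent; a normalization error common to all channels would cancel in the ratio below.

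The three values in (\ref{refs}) have weights 0.236, 0.105, and 0.659. Their mean is $B_{ref}=(5.273\pm 0.104)\%$, with $\chi^2=0.85$ for two degrees of freedom. Thus
\beq
\bar R\equiv\frac{B^{(e)}}{B_{ref}}=0.9994\pm 0.0356 \ ,
\label{rbar}
\eeq
and Eq. (\ref{fc}) gives $\bar R-1<0.0586$. Allowing for misidentified $\mu^+\nu_4$ events in the two hadronic channels, Eq. (\ref{master}) predicts
\beq
\bar R-1=\kappa\,(rx-cy) \ .
\label{leak}
\eeq
Even if such events were accepted as efficiently as true hadronic $\tau$ decays, whose branching ratios are 0.108 and 0.255, one would have only $c=B_{\tau e}(0.236/0.108+0.105/0.255)=0.46$. For dominant electron mixing, $y\ll x$, we obtain the direct bound
\beq
|U_{e4}|^2<\frac{0.0586}{r_0\kappa}
=\frac{1.13\times 10^{-3}\ {\rm GeV}^2}{r_0\,m_{\nu_4}^2(1-m_{\nu_4}^2/M^2)^2} \ .
\label{direct}
\eeq
Equivalently, $BR(D_s^+\to e^+\nu_4)<5.5\times 10^{-4}/r_0$.

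\begin{table}[t]
\caption{90\% C.L. upper limits on $|U_{e4}|^2$ in units of $10^{-3}$ (last four columns). $B_{e2}$ is the earlier direct limit from $B^+\to e^+\nu_4$; $D_s$ is Eq. (\ref{direct}); ``flat'' is the same with $r_0$ replaced by 1; and ``comb.'' is the limit from Eq. (\ref{comb}). Masses and momenta are in GeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_{\nu_4}$ & $p_4$ & $\kappa$ & $r_0$ & $B_{e2}$ & $D_s$ & flat & comb. \\
\hline
0.50 & 0.921 & 11.4 & 1     & 300 & 5.2 & 5.2 & 1.47 \\
0.60 & 0.893 & 15.4 & 1     & 210 & 3.8 & 3.8 & 1.43 \\
0.70 & 0.860 & 19.4 & 1     & 155 & 3.0 & 3.0 & 1.39 \\
0.85 & 0.801 & 24.8 & 1     & 107 & 2.4 & 2.4 & 1.33 \\
1.00 & 0.730 & 28.6 & 1     & 79  & 2.1 & 2.1 & 1.28 \\
1.15 & 0.648 & 29.8 & 1     & 61  & 2.0 & 2.0 & 1.26 \\
1.30 & 0.555 & 27.9 & 0.789 & 49  & 2.7 & 2.1 & 1.36 \\
1.40 & 0.486 & 24.8 & 0.577 & 43  & 4.1 & 2.4 & 1.44 \\
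1.50 & 0.413 & 20.5 & 0.349 & 39  & 8.2 & 2.9 & 1.49 \\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} compares this with the $B^+\to e^+\nu_4$ limit. We evaluated the latter from Eq. (\ref{rate}) with the inputs of \cite{bs}, namely $BR(B^+\to e^+\nu_4)<2.5\times 10^{-6}$ and $BR(B^+\to\mu^+\nu_\mu)_{SM}=3.80\times 10^{-7}$. (The Belle limit weakens above 1.4 GeV, so the last entry favors the earlier bound.) The improvement is a factor of 45 at 0.85 GeV, 31 at 1.15 GeV, 18 at 1.3 GeV, and 10 at 1.4 GeV.

We have tested the dependence on the inputs in three ways. (i) Using only $B^{(\mu 2)}$ as the reference removes the term $cy$, and with it the condition $y\ll x$. The number 0.0586 then becomes 0.075. (ii) One can use the SM prediction as the reference. Ref. \cite{bes26} relates $B=5.37\%$ to $f_{D_s}|V_{cs}|=248.2$ MeV, with a conversion error of 1.0 MeV. With $f_{D_s}=249.9(5)$ MeV and $|V_{cs}|=0.97349(16)$ \cite{pdg}, this implies $B_{SM}=(5.16\pm 0.05)\%$, and the number becomes 0.074. (iii) Ref. \cite{bes_e} found 4940 signal events after subtracting 496 $K_L^0e^+\nu_e$ events, based on $BR(D_s^+\to K^0e^+\nu_e)=3.25\times 10^{-3}$. The later value $2.98\times 10^{-3}$ \cite{bes_k0} raises $B^{(e)}$ by 0.8\% of its value, and the number becomes 0.067. Each change weakens Eq. (\ref{direct}) by less than 30\%.

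BESIII has recently reanalyzed four $\tau$ channels together, finding $B=(5.37\pm 0.08\pm 0.06)\%$ \cite{bes26}. This agrees with both (\ref{be}) and $B_{ref}$. The combined value includes the electron channel and cannot serve as a reference, so we have used the separately published measurements. Eq. (\ref{leak}) can be applied to updated single-channel values obtained with a selection of the same kind.

We next consider the indirect constraints, which do not depend on how $\nu_4$ decays. The methods are standard \cite{shrock,ll}, and we evaluate them with current inputs. For $m_{\nu_4}>m_K$, the $e/\mu$ ratios of the $\pi^+_{\ell 2}$ and $K^+_{\ell 2}$ rates are both multiplied by $(1-x)/(1-y)$. The measured ratios are $1.2327(23)\times 10^{-4}$ and $2.488(9)\times 10^{-5}$ \cite{pdg}, and the SM values are $1.23501(10)\times 10^{-4}$ and $2.47653(34)\times 10^{-5}$ \cite{boyle}. These give $10^3(x-y)=1.87\pm 1.86$ and $-4.63\pm 3.64$, with mean
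\beq
x-y=(0.52\pm 1.66)\times 10^{-3} \ .
\label{lfu}
\eeq

Muon decay measures $G_F[(1-x)(1-y)]^{1/2}$, so the true $G_F$ exceeds the measured one by the fraction $(x+y)/2$. At lowest order, $s^2(1-s^2)=\pi\alpha/(\sqrt{2}G_Fm_Z^2)$ and $m_W^2=(1-s^2)m_Z^2$, where $s^2=\sin^2\theta_W$. Differentiating at fixed $\alpha$ and $m_Z$ gives
\beqs
\delta m_W &=& \frac{m_W\,s^2\,(x+y)}{4(1-2s^2)}=8.12\,(x+y)\ {\rm GeV} \ , \cr\cr
\delta s^2_{eff} &=& -\frac{s^2(1-s^2)(x+y)}{2(1-2s^2)}=-0.166\,(x+y) \ , \qquad
\label{shifts}
\eeqs
where we used the on-shell angle in the first line and the effective leptonic angle in the second.

The measured values are $m_W=80.361(8)$ GeV, an average that omits the discrepant CDF II result, as quoted in \cite{haisch}, and $s^2_{eff}=0.23149(13)$ \cite{pdg}. For the SM predictions we use the formulas of \cite{awramik} with the inputs listed in \cite{carleton}: $m_t=172.56(61)$ GeV, $\Delta\alpha^{(5)}_{had}=0.02758(10)$, $m_Z=91.188(2)$ GeV, $\alpha_s=0.1177(9)$, and $m_H=125.1$ GeV. The results are $m_W=80.356$ GeV and $s^2_{eff}=0.23153$, in agreement with \cite{haisch,carleton}. Raising each of the first four inputs by its error shifts $(m_W/{\rm MeV},\,10^5s^2_{eff})$ by $(3.6,-1.9)$, $(-1.8,3.5)$, $(2.5,-1.4)$, and $(-0.6,0.3)$. Missing higher orders add errors of 4 MeV and $4.7\times 10^{-5}$ \cite{awramik}.

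Eq. (\ref{shifts}) then yields $10^3(x+y)=0.62\pm 1.25$ from $m_W$ and $0.24\pm 0.87$ from $s^2_{eff}$. The shared inputs produce a correlation coefficient of 0.12, and the correlated mean is
\beq
x+y=(0.355\pm 0.753)\times 10^{-3} \ .
\label{ew}
\eeq

Finally, we combine the three results in a way that needs no assumption on $y/x$. Let $\hat x_G$ and $\hat x_L$ be the estimates (\ref{ew}) and (\ref{lfu}), and let $\hat x_D=(\bar R-1)/(r_0\kappa)$. Their inverse variances, in units of $10^6$, are $w_G=1.762$, $w_L=0.363$, and $w_D=(r_0\kappa/35.6)^2$. With $W=w_G+w_L+w_D$, define
\beq
\hat x=\frac{w_G\hat x_G+w_L\hat x_L+w_D\hat x_D}{W} \ , \quad \sigma=\frac{10^{-3}}{\sqrt{W}} \ .
\label{comb}
\eeq
By Eqs. (\ref{r0}) and (\ref{leak}), the expectation value of $\hat x$ satisfies
\beq
E(\hat x)\ge x+\frac{w_G-w_L-c\,w_D/r_0}{W}\;y \ .
\eeq
Since $w_D/r_0\le 0.71$ at every mass, the coefficient of $y$ is positive for all $c<1.9$, which is four times the value estimated above. As $y\ge 0$, we have $E(\hat x)\ge x$. Applying Eq. (\ref{fc}) to $\hat x$ therefore gives a limit on $x$ with at least the stated coverage.

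For example, at 1.15 GeV, $w_D=0.700$ and $\hat x=(0.283\pm 0.595)\times 10^{-3}$, so $x<1.26\times 10^{-3}$. Other masses are listed in the last column of Table \ref{tab}. In particular,
\beq
|U_{e4}|^2<1.4\times 10^{-3} \quad {\rm for}\ \ 0.7\le m_{\nu_4}\le 1.3\ {\rm GeV} \ .
\label{final}
\eeq
At 95\% C.L. the limits over this interval lie between $1.45\times 10^{-3}$ and $1.6\times 10^{-3}$. The least favorable of the three variations above, (ii), raises the 90\% C.L. limit at 1.15 GeV to $1.43\times 10^{-3}$.

Eq. (\ref{final}) is about a factor of two below the universality bound of \cite{bs}. For a general flavor structure, the global fit of \cite{blennow} gives $x/2<1.4\times 10^{-3}$ at 95\% C.L., i.e., $x<2.8\times 10^{-3}$. The $2\sigma$ limit of 0.0012 on a fractional shift of $G_F$, quoted in \cite{carleton}, corresponds to $x<2.4\times 10^{-3}$. The smallest comparable value known to us is $1.7\times 10^{-3}$ at 95\% C.L., from a fit to older data \cite{deblas}, and our limit is slightly below it. The fits of \cite{deblas,blennow} assume that $\nu_4$ is too heavy to be produced in $Z$ decay, so they do not apply unchanged at these masses.

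Most of the gain over the recent indirect limits comes from the updated electroweak inputs. Setting $w_D=0$ in Eq. (\ref{comb}) gives $x<1.51\times 10^{-3}$ for $0.5\ {\rm GeV}\le m_{\nu_4}\ll m_Z$, with no assumption on $\eta(p)$ or on the decays of $\nu_4$. The $D_s$ data lower this by up to 17\%. The direct bound also has a separate role. Other new interactions that shift $G_F$ or the $e/\mu$ ratios at the $10^{-3}$ level can cancel the indirect effects, whereas hiding the emitted $\nu_4$ would require a compensating shift in $\bar R$ that is $r\kappa$ times larger.

In summary, the electron channel of $D_s^+\to\tau^+\nu_\tau$ provides what is, to our knowledge, the strongest direct limit on $|U_{e4}|^2$ for an undetected $\nu_4$ between 0.5 and 1.5 GeV. Combined with precision data, it gives limits of $(1.3-1.5)\times 10^{-3}$ across this range, the strongest laboratory bounds known to us that require no visible $\nu_4$ decay. We do not improve the limits below the kaon mass. For $x=10^{-3}$ and $m_{\nu_4}=1.15$ GeV, the 8394 candidates of Ref. \cite{bes_e} would include about 150 $e^+\nu_4$ events, concentrated at one positron momentum in the $D_s$ frame. A peak search of the kind proposed in \cite{bs} could thus be carried out on a sample that has already been selected. It would determine $r$ and would not be limited by the normalization errors in Eq. (\ref{rbar}).

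\begin{thebibliography}{99}

\bibitem{dump}
J. Dorenbosch et al. (CHARM), Phys. Lett. B {\bf 166}, 473 (1986); R. Barouki, G. Marocco, and S. Sarkar, SciPost Phys. {\bf 13}, 118 (2022).

\bibitem{shrock}
R. E. Shrock, Phys. Lett. B {\bf 96}, 159 (1980); Phys. Rev. D {\bf 24}, 1232 (1981); {\bf 24}, 1275 (1981).

\bibitem{bs}
D. A. Bryman and R. Shrock, Phys. Rev. D {\bf 100}, 053006 (2019) [arXiv:1904.06787].

\bibitem{bs2}
D. A. Bryman and R. Shrock, Phys. Rev. D {\bf 100}, 073011 (2019) [arXiv:1909.11198].

\bibitem{dgk}
A. de Gouv\^ea and A. Kobach, Phys. Rev. D {\bf 93}, 033005 (2016).

\bibitem{pienu}
A. Aguilar-Arevalo et al. (PIENU), Phys. Rev. D {\bf 97}, 072012 (2018).

\bibitem{na62}
E. Cortina Gil et al. (NA62), Phys. Lett. B {\bf 807}, 135599 (2020).

\bibitem{park}
C.-S. Park et al. (Belle), Phys. Rev. D {\bf 94}, 012003 (2016).

\bibitem{deblas}
J. de Blas, EPJ Web Conf. {\bf 60}, 19008 (2013).

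\bibitem{af}
S. Antusch and O. Fischer, JHEP {\bf 10}, 094 (2014).

\bibitem{blennow}
M. Blennow et al., JHEP {\bf 08}, 030 (2023) [arXiv:2306.01040].

\bibitem{eic}
S. Urrutia Quiroga, V. Cirigliano, W. Dekens, K. Fuyuto, and E. Mereghetti, arXiv:2602.22355.

\bibitem{abada}
A. Abada, A. M. Teixeira, A. Vicente, and C. Weiland, JHEP {\bf 02}, 091 (2014).

\bibitem{cvetic}
G. Cveti\v{c}, F. Halzen, C. S. Kim, and S. Oh, Chin. Phys. C {\bf 41}, 113102 (2017).

\bibitem{panda}
D. Panda, M. K. Mohapatra, and R. Mohanta, arXiv:2604.24305.

\bibitem{fc}
G. J. Feldman and R. D. Cousins, Phys. Rev. D {\bf 57}, 3873 (1998).

\bibitem{zupanc}
A. Zupanc et al. (Belle), JHEP {\bf 09}, 139 (2013) [arXiv:1307.6240].

\bibitem{bes_e}
M. Ablikim et al. (BESIII), Phys. Rev. Lett. {\bf 127}, 171801 (2021) [arXiv:2106.02218]. The event counts quoted here are sums over the tag modes in Table I of that paper.

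\bibitem{pdg}
S. Navas et al. (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).

\bibitem{bes_pi}
M. Ablikim et al. (BESIII), arXiv:2303.12600.

\bibitem{bes_rho}
M. Ablikim et al. (BESIII), arXiv:2105.07178.

\bibitem{bes26}
M. Ablikim et al. (BESIII), arXiv:2606.11593.

\bibitem{bes_k0}
M. Ablikim et al. (BESIII), arXiv:2406.19190.

\bibitem{ll}
P. Langacker and D. London, Phys. Rev. D {\bf 38}, 886 (1988); E. Nardi, E. Roulet, and D. Tommasini, Phys. Lett. B {\bf 327}, 319 (1994).

\bibitem{boyle}
Values as quoted by L. Allwicher, S. A. Ghinescu, F. Mescia, T. Spadaro, and L. Tabatt, arXiv:2609.05231; see P. Boyle et al., arXiv:2607.22358, for the lattice calculation of the radiative corrections.

\bibitem{haisch}
U. Haisch, S. Martellini, and B. A. Stefanek, arXiv:2611.15807.

\bibitem{awramik}
M. Awramik, M. Czakon, A. Freitas, and G. Weiglein, Phys. Rev. D {\bf 69}, 053006 (2004), as updated in arXiv:hep-ph/0311148; M. Awramik, M. Czakon, and A. Freitas, JHEP {\bf 11}, 048 (2006).

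\bibitem{carleton}
S. Foroughi-Abari, C. Mupo, D. Vatsyayan, and Y. Zhang, arXiv:2606.02704.

\end{thebibliography}

\end{document}
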